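\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=3pt,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\PP}{\mathcal P}
\title{How Well Can Tokenisation Be Approximated?\\ A Threshold Set by Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How close to the minimum token count can an efficient choice of vocabulary
come? For binary direct tokenisation with total input length $M$, the best
known polynomial-time ratio was $O(M/\log M)$, and the best lower bound was
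$M^{1-\varepsilon}$~\cite{ion}. We determine the optimal power of $\log M$.
Let $\alpha$ be the infimum of all $a$ such that 3-SAT with $n$ clauses can be
decided in time $2^{O(n^a)}$. We prove that ratio $M/\log^cM$ is achievable in
polynomial time for $c<1/\alpha$ and is not achievable for $c>1/\alpha$.
Hence $M/\log^{1+\varepsilon}M$ is excluded for every $\varepsilon>0$ if and
only if the Satisfiability Hypothesis, $\alpha=1$, holds. For $m$ distinct
equal-length strings and budget $m-1$, that hypothesis excludes
$M/\log^{2+\varepsilon}M$, which matches the known algorithm. We also improve
the upper bound. An elementary algorithm achieves $O(M/(\log M\log\log M))$,
and the recent subexponential algorithms for 3-SAT raise the exponent of
$\log\log M$ to $3/2-o(1)$.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
The cost of running a sequence model grows with the number of tokens it reads,
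so a vocabulary of a given size should make that number small. On a corpus of
length $M$, single characters are already within a factor $M$ of the optimum.
A worst-case guarantee is therefore measured by the factor it saves over $M$.
For direct tokenisation, earlier results place the best polynomial-time saving
anywhere between $\log M$ and $M^{o(1)}$.

We show that this saving is, up to lower-order factors, the size of the
largest 3-CNF formulas that can be decided in time polynomial in $M$.

\subsection{Previous and related work}
Whittington et al.~\cite{whittington} showed that tokenisation is NP-complete,
and Kastreva et al.~\cite{kastreva1} proved APX-hardness on binary strings.
The closest work is by Ion, Mateiu, Miclaus and Popa~\cite{ion}. Unless
$\mathrm P=\mathrm{NP}$, they exclude ratio $M^{1-\varepsilon}$ for binary
direct tokenisation, even with $m$ distinct equal-length strings and budget
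$K=m-1$. They give an $O(M/\log M)$ approximation in general and an
$O(dM(\log\log M)^2/\log^2M)$ approximation for distinct strings with $K=m-d$.
They ask how closely these bounds can be matched without the Exponential Time
Hypothesis (ETH). The $M^{1-\varepsilon}$ lower bound was also obtained by
Kastreva et al.~\cite{kastreva2} and by Bastan et al.~\cite{bastan}.

For pair merges, Baliga et al.~\cite{baliga} prove NP-hardness of a ratio of
order $M/\log M$. Their instances have a large budget and optimum one. In the
direct model a nontrivial instance has optimum larger than its budget, so that
approach does not transfer.

Preprints of OpenAI and Anthropic~\cite{openai,anthropic} refute ETH. The
older Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{sh} is
consistent with them, and the MIT Hardness Group~\cite{mit} develops it as a
basis for lower bounds.

We borrow several tools. Grid rounding, disjoint representatives, the
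vocabulary of all short words, and the decoding of parses by markers come
from~\cite{ion}. Combinatorial rank and the four-word edge gadget of
Section~\ref{sec:rank} go back to N\'eraud~\cite{neraud}; see~\cite{bastan}
for a recent use of that gadget. Section~\ref{sec:sat} relies on the string
synchronizing sets of Kempa and Kociumaka~\cite{kk}.

\subsection{Informal problem definition}
The input is a list of binary strings and a number $K$. We choose up to $K$
words, which join the free characters $0$ and $1$. Each string is then cut
into as few of these words as possible, and the goal is to make the total
number of parts small. This problem is called binary DIRECT.

\subsection{Our results}
Our main result, Theorem~\ref{thm:threshold}, is that the optimal exponent $c$
in the ratio $M/\log^cM$ equals $1/\alpha$, where $\alpha$ is the power index
of 3-SAT. The statement needs no complexity assumption. Under SH it
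strengthens the lower bound of~\cite{ion} from $M^{1-\varepsilon}$ to
$M/\log^{1+\varepsilon}M$, and it shows that this stronger bound in turn
implies SH. Theorem~\ref{thm:transfer} gives the correspondence for other
running times of 3-SAT.

Our lower bound also covers every budget $K=m-d$ with $1\le d\le\log M$. Under
SH it excludes ratio $dM/\log^{2+\varepsilon}M$ (Theorem~\ref{thm:hard}), so
the second algorithm of~\cite{ion} is optimal up to $(\log M)^{o(1)}$ in this
range.

On the algorithmic side, we achieve ratio $O(1+M/(k\log k))$ in time
$2^{O(k)}M^{O(1)}$, and hence $O(M/(\log M\log\log M))$ in polynomial time
(Theorem~\ref{thm:alg}). The main step towards the threshold replaces the
exhaustive search in this algorithm by 3-SAT queries of size nearly linear in
$k$. With the algorithms of~\cite{openai,anthropic} it gives ratio
$M/(\log M(\log\log M)^{3/2-o(1)})$ (Corollary~\ref{cor:best}). No other
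result here depends on those preprints.

\section{Preliminaries and Complexity Assumptions}\label{sec:prelim}
An instance of binary DIRECT consists of explicitly written nonempty binary
strings $s_1,\ldots,s_m$ and an integer $K\ge0$. Equal strings count as
separate inputs, and $M=\sum_i|s_i|$. A vocabulary is a set $V$ of at most $K$
\emph{optional} words. Its cost is the least total number of factors in
factorisations of all inputs over $V\cup\{0,1\}$. Dynamic programming computes
this cost in polynomial time. The minimum cost is $\OPT$. We call a vocabulary
word a \emph{type}, and each of its uses in a parse a \emph{token}.

If $K=0$ there is nothing to choose, and if $K\ge m$ it is optimal to take the
inputs themselves. Our algorithms therefore assume
\begin{equation}\label{eq:basic}
1\le K<m\le\OPT .
\end{equation}
Algorithms are deterministic, logarithms are binary, and positions start at
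zero. Instances below any fixed size can be solved exactly, so we may take $M$
to be large.

\subsection{Satisfiability}
The size $n$ of a 3-CNF formula is its number of clauses. The \emph{power
index} of 3-SAT is
\[
\alpha=\inf\{a>0:\text{3-SAT is decidable in time }2^{O(n^a)}\}\in[0,1].
\]
SH is equivalent to $\alpha=1$~\cite{sh,mit}. We read $1/0$ as $\infty$. For
$\eta>0$, the problem Gap$_\eta$-3SAT asks us to distinguish satisfiable
formulas from those in which every assignment violates at least $\eta n$
clauses. We use two known reductions.

\begin{lemma}[Nearly linear PCP~\cite{dinur,bs}]\label{lem:pcp}
For some $\eta_0>0$ there is a polynomial-time reduction from 3-SAT to
Gap$_{\eta_0}$-3SAT that maps $n$ clauses to at most $n\log^{O(1)}n$ clauses.
\end{lemma}

\begin{lemma}[Bounded occurrences~\cite{py}]\label{lem:py}
A 3-CNF formula with $n$ clauses can be transformed in polynomial time into
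one with between $n$ and $O(n)$ clauses, with $O(1)$ occurrences of each
variable, and with the same minimum number of violated clauses.
\end{lemma}

\section{Faster Approximation for Binary DIRECT}\label{sec:alg}
Ion et al.\ use either a grid search or a vocabulary of all short words,
depending on $K$. We use both at once. A few vocabulary slots are given up to
pay for the short words, which then cover the characters lost to the grid.

\subsection{Notation and elementary bounds}\label{sec:param}
Let $B_b$ be the set of binary words of lengths $2,\ldots,b$. It has fewer than
$2^{b+1}$ elements, and it parses a word of length $\ell$ into at most
$\ell/b+1$ tokens.

Fix an integer $k\ge2^{12}$ and put $\rho=M/(k\log k)$. For $1\le K<k$ we
choose a spacing $\Delta$, a number $J\le K$ of reserved slots, and a length
$b$ as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Budget & $\Delta$ & $J$ & $b$\\
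\midrule
Small: $K\le k^{3/4}$ & $\lceil M/(k\log k)\rceil$ & $0$ & $1$\\
Large: $K>k^{3/4}$ & $\lceil M/k\rceil$ & $\lfloor K^2/k\rfloor$
 & $\lfloor\log J\rfloor-2$\\
\bottomrule
\end{tabular}
\end{center}
For a large budget, $J\ge\lfloor\sqrt k\rfloor$, so
$b>\frac12\log k-3\ge\frac14\log k$. In both cases it follows that
\begin{equation}\label{eq:param}
|B_b|\le \frac J2,\qquad \frac{\Delta-1}{b}\le4\rho,\qquad
\frac{JM}{K}\le K\Delta,\qquad \frac{JM}{Kb}\le4\rho K .
\end{equation}

For the analysis, fix an optimal vocabulary and optimal parses of the inputs.
Pad the vocabulary to $K$ types with unused words. Call the $J$ optional types
whose tokens cover the fewest characters \emph{released}, and call the other
used optional types \emph{retained}. There are at most $K-J$ retained types.
By averaging,
\begin{equation}\label{eq:release}
\text{the tokens of released types have total length at most }JM/K.
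\end{equation}

\subsection{General deterministic bound}
\begin{theorem}\label{thm:alg}
For every integer $k\ge2^{12}$, binary DIRECT can be approximated within
$3+12M/(k\log k)$ in time $2^{O(k)}M^{O(1)}$. More precisely, the time is
$(2k/K)^{O(K)}M^{O(1)}$ if $K<k$, and $M^{O(1)}$ otherwise. In particular, for
every fixed $\varepsilon>0$, ratio $\varepsilon M/(\log M\log\log M)$ is
achievable in polynomial time.
\end{theorem}
\begin{proof}
If $K\ge k$, return $B_b$ with $b=\lfloor\log k\rfloor-1$. Its cost is at most
$M/b+m$, which is at most $(1+2\rho)\OPT$ by~\eqref{eq:basic}.

Let $K<k$. Cut each input from the left into \emph{cells} of length $\Delta$,
discarding an incomplete last cell. Enumerate all families of at most $K-J$
disjoint intervals, each a union of consecutive cells of one input. For each
family, evaluate the vocabulary consisting of $B_b$ and the words spelled by
the intervals. Return the best one. The budget is respected
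by~\eqref{eq:param}.

There are at most $P$ cells, where $P=k$ for a large budget and $P=k\log k$
for a small one. A family is determined by its sets of first and last cells,
so there are at most $(eP/K)^{2K}$ families. For a small budget we have
$\log k\le(k/K)^2$. The count is thus $(2k/K)^{O(K)}\le2^{O(k)}$ in both
cases.

For each retained type $w$, pick one of its tokens. If this token contains a
cell, the union of the cells it contains spells a core $c$, and $w=pcq$ with
$|p|,|q|\le\Delta-1$. Otherwise $|w|\le2\Delta-2$. The chosen tokens are
disjoint, so their cores form an enumerated family. With that vocabulary,
every token of a retained type can be replaced by at most
$3+2(\Delta-1)/b\le3+8\rho$ tokens. A released token of length $\ell$ can be
replaced by at most $\ell/b+1$ tokens. By~\eqref{eq:basic}--\eqref{eq:release},
the total is at most $(3+8\rho)\OPT+4\rho K\le(3+12\rho)\OPT$.

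For the last assertion, take $k=\lceil(24/\varepsilon)\log M\rceil$.
\end{proof}

\section{Inapproximability up to Logarithmic Factors}\label{sec:hard}
We first turn a formula into a combinatorial-rank instance of linear size. We
then replace its letters by exponentially long binary words. The analysis must
lose only a logarithm of the source size, since a loss of $\log M$ would
change the exponent we want to determine.

\subsection{Problem statement and result}
The \emph{combinatorial rank} $r(X)$ of a finite set $X$ of nonempty words is
the least size of a set $Y$ of nonempty words with $X\subseteq Y^*$. Letters
are not free here. Clearly $r(X)\le|X|$.

\begin{theorem}\label{thm:hard}
The following hold for binary DIRECT restricted to distinct strings of equal
length.
\begin{enumerate}[label=(\alph*)]
\item For $c>1/\alpha$, there is no polynomial-time $M/\log^cM$ approximation.
\item Let $d=d(M)$ be an integer with $1\le d\le\log M$, computable in time
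$M^{O(1)}$. For $c>2/\alpha$, there is no polynomial-time $dM/\log^cM$
approximation on instances with $K=m-d$.
\end{enumerate}
\end{theorem}

\subsection{Rank instances with a prescribed deficit}\label{sec:rank}
\begin{lemma}\label{lem:rank}
Let $\psi$ be a 3-CNF formula with $n'$ clauses and $O(1)$ occurrences of each
variable. Partition its clauses into nonempty groups, and let $\gamma$ be the
largest number of groups that one assignment satisfies completely. In
polynomial time one can construct a set $X$ of words of equal length with
\[
r(X)=|X|-\gamma .
\]
The total length of $X$ is $\Theta(n')$ and does not depend on the partition.
\end{lemma}
\begin{proof}
Repeat literals so that every clause has three. Let $G$ be the graph on literal
occurrences in which two occurrences are adjacent if they share a clause or
are complementary. Its degrees lie between $2$ and $\ell-2$ for some constant
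$\ell$.

For each edge $e=uv$, with its ends ordered arbitrarily, introduce fresh
letters $p_e,p'_e,y_e,q_e,q'_e$ and the four \emph{edge words}
\[
a\,y_e^{\ell-2}\,a',\qquad a\in\{p_e,p'_e\},\quad a'\in\{q_e,q'_e\}.
\]
Call $p_e$ a \emph{port} of $u$ and $q_e$ a port of $v$. Order the clauses of
each group, and put a fresh \emph{connector} letter between each two
consecutive clauses. The \emph{vertex word} $x_v$ consists of the connector
before the clause of $v$, then all ports of $v$, and then the connector after
that clause. Absent connectors are omitted, and the last port is repeated
until $|x_v|=\ell$. Let $X$ contain all these words. Then
$|X|=4|E(G)|+|V(G)|$.

For the upper bound, take an assignment satisfying $\gamma$ groups. Let $I$
contain one true occurrence from each clause of these groups. This set is
independent. Take the $|I|-\gamma$ connectors of these groups and all words
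$x_v$ with $v\notin I$. For each edge $e=uv$, also take
\[
\{p_e,\ p'_e,\ y_e^{\ell-2}q_e,\ y_e^{\ell-2}q'_e\}\ \text{ if }u\in I,
\qquad
\{p_ey_e^{\ell-2},\ p'_ey_e^{\ell-2},\ q_e,\ q'_e\}\ \text{ otherwise}.
\]
All letters of $x_v$ have been taken for every $v\in I$. These $|X|-\gamma$
words therefore generate $X$.

For the lower bound, let $Y$ generate $X$. Let $Y_e$ consist of its elements
that are factors of edge words of $e$. Let $Y_v$ consist of its elements that
are factors of $x_v$ of length at least two. An element of $Y_v$ contains a
port of $v$ and no letter $y_e$, whereas an element of $Y_e$ of length at
least two contains $y_e$. Hence the sets $Y_e$, the sets $Y_v$, and the set of
connectors in $Y$ are pairwise disjoint.

Fix $e$, and call $p_e,p'_e,q_e,q'_e$ its outer letters. An element of $Y_e$
that is a whole edge word pays $1/2$ to each of its two outer letters. Any
other element contains at most one outer letter and pays $1$ to it. Each outer
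letter lies in two edge words. Either both words belong to $Y$, or one of them
is split and the factor containing the letter pays it $1$. So every outer
letter receives at least $1$, and $|Y_e|\ge4$.

Suppose that $p_e,q_e\in Y$. The factorisation of $p_ey_e^{\ell-2}q_e$ uses a
third element, which contains $y_e$. These three elements pay nothing to
$p'_e$ or $q'_e$, so in this case $|Y_e|\ge5$.

Let $I_0=\{v:Y_v=\emptyset\}$. For $v\in I_0$, every letter of $x_v$ belongs
to $Y$. Each edge inside $I_0$ thus has $|Y_e|\ge5$. Deleting one end of each
such edge leaves an independent set $I$. If $z$ is the number of connectors
adjacent to clauses met by $I$, then
\[
|Y|\ge4|E(G)|+|V(G)|-|I|+z=|X|-(|I|-z).
\]
The set $I$ meets each clause at most once. View a group as a path whose nodes
are clauses and whose edges are connectors. A proper subset of $j$ nodes
touches at least $j$ edges: root the path outside the subset and take parent
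edges. So a group contributes at most $0$ to $|I|-z$ unless $I$ meets all its
clauses, in which case it contributes $1$. One assignment satisfies all
clauses met by $I$, and hence $|I|-z\le\gamma$.
\end{proof}

\subsection{De Bruijn encodings}
Let $X$ be a set of nonempty words of total length $N\ge4$. For a block length
$L$, put $M=NL$ and $H=\lceil\log M\rceil$, and assume $L\ge H$. Take a cyclic
binary de Bruijn sequence of order $H$~\cite{debruijn}. It has length $2^H$,
contains each word of length $H$ exactly once, and is constructible in time
$M^{O(1)}$ from an Euler tour. Assign to the letters $a$ of $X$ disjoint
factors $c(a)$ of length $L$ of this sequence. Then
\begin{equation}\label{eq:db}
\text{a word of length $j\le H$ has at most $2^{H-j}$ occurrences in all
codewords together.}
\end{equation}
In particular the codewords are distinct. Extend $c$ to words by
concatenation. The corpus $c(X)$ has $|X|$ distinct strings and total length
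$M$. We call each copy of a codeword in it a \emph{block}.

\subsection{Decoding at every phase}
\begin{lemma}\label{lem:decode}
Consider the corpus $c(X)$ with budget $K$, and let $\delta=r(X)-K$. If
$\delta\le0$, then $\OPT\le N$. If $\delta L\ge12NH$, then
$\OPT\ge\delta L/(16\log N)$.
\end{lemma}
\begin{proof}
The first claim follows by encoding a generating set. For the second, fix
parses with $T$ tokens in total and at most $K$ optional types. Note that
$1\le\delta\le N$ and $K<N$. We bound
\[
\Phi=\sum_{\text{tokens }w}\min(|w|,H)
\]
from below and from above.

For a phase $t\in\{0,\ldots,L-H\}$, the \emph{marker} of a letter $a$ is the
factor of $c(a)$ of length $H$ starting at $t$. By~\eqref{eq:db}, a marker
determines both $a$ and $t$. For a binary word $w$, let $\dec_t(w)$ list from
left to right the letters of all phase-$t$ markers occurring in $w$. Let $Y_t$
be the set of nonempty images of the optional types. Then $|Y_t|\le K$, and
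single characters have empty image.

Call a pair $(x,t)$ with $x\in X$ \emph{bad} if
\begin{enumerate}[label=(\roman*)]
\item in some block of $c(x)$, the phase-$t$ marker is not inside one token;
or
\item a window of $c(x)$ that crosses a block boundary spells a phase-$t$
marker.
\end{enumerate}
If $(x,t)$ is not bad, the phase-$t$ markers occurring in $c(x)$ are exactly
one per block, and each lies inside a token. The images of the tokens then
concatenate to $x$, so $x\in Y_t^*$. Adding to $Y_t$ every $x$ with $(x,t)$
bad gives a generating set for $X$. Each phase therefore has at least $\delta$
bad pairs.

At most $NH$ windows of length $H$ cross block boundaries, and each causes at
most one pair of kind~(ii). For a pair of kind~(i), the marker starts in one of
the last $H-1$ positions of a token, and this position determines the pair. So
there are at most $\Phi$ such pairs. Summing over phases gives
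\begin{equation}\label{eq:low}
\Phi\ge\delta(L-H)-NH\ge\delta L-2NH .
\end{equation}

Put $h=8\log N$. Tokens with $\min(|w|,H)\le h$ contribute at most $hT$ to
$\Phi$. At most $N$ tokens cross block boundaries, and they contribute at most
$NH$. Every other token lies inside a block and has an optional type $w$ with
$j=\min(|w|,H)>h$. Each codeword is used at most $N$ times, and $2^H<2M$.
By~\eqref{eq:db}, such a type contributes at most
$2MNj2^{-j}\le2MNh2^{-h}$. All these types together contribute at most
\[
2MN^2h2^{-h}=16LN^{-5}\log N\le L/4 .
\]
Combining this with~\eqref{eq:low} yields
$hT\ge\delta L-3NH-L/4\ge\delta L/2$.
\end{proof}

\subsection{The gap reduction}
\begin{theorem}\label{thm:gap}
For every $\eta>0$ there is a constant $C$ with the following property. From a
3-CNF formula $\varphi$ with $n\ge2$ clauses one can compute in polynomial time
a number $N=\Theta(n)$. Given integers $d$ and $L$ with $1\le d\le n$ and
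$dL\ge Cn\log(NL)$, one can construct in time $(NL)^{O(1)}$ an instance with
distinct equal-length strings, $M=NL$ and $K=m-d$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $\varphi$ is satisfiable, then $\OPT\le N$;
\item if every assignment violates at least $\eta n$ clauses, then
\[
\OPT\ge N\cdot\frac{dM}{Cn^2\log n}.
\]
\end{enumerate}
For $d=1$, the bound in {\rm(ii)} holds whenever $\varphi$ is unsatisfiable.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:py} to obtain $n'$ clauses, and split them into $d$
nonempty groups of size at most $2n'/d$. Let $X$ be given by
Lemma~\ref{lem:rank}, and let $N$ be its total length. For large $C$ we have
$L\ge H$. Output $c(X)$ with $K=|X|-d$, so that $\delta=r(X)-K=d-\gamma$.

In case~(i), $\delta=0$. In case~(ii), every assignment fails at least
$\eta nd/(2n')$ groups, so $\delta=\Omega(\eta d)$. The same bound holds if
$d=1$ and $\varphi$ is unsatisfiable. For large $C$ we then have
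$\delta L\ge12NH$, and Lemma~\ref{lem:decode} gives
$\OPT\ge N\cdot\delta M/(16N^2\log N)$.
\end{proof}

An approximation with ratio below $dM/(Cn^2\log n)$ separates the two cases,
because the cost of its output can be computed. Taking $d=1$ and $L$ a
sufficiently large power of $n$ recovers the $M^{1-\varepsilon}$ theorem
of~\cite{ion}. Taking $d=n$ gives a gap of order $M/(n\log n)$ for all $n$ up
to order $M/\log M$. This is the ratio of Theorem~\ref{thm:alg} with $k=n$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose the algorithm exists. Choose a rational $a<\alpha$ with $ac>1$ in
part~(a), and with $ac>2$ in part~(b). Given a formula with $n_0$ clauses,
apply Lemma~\ref{lem:pcp} to obtain $n\le n_0\log^{O(1)}n_0$ clauses. We may
assume that $n$ is large. Use Theorem~\ref{thm:gap} with $\eta=\eta_0$ and
$L=2^{\lceil n^a\rceil}$, so that $n^a\le\log M=O(n^a)$.

In part~(a), take $d=n$. The ratio is at most $M/n^{ac}=o(M/(n\log n))$. In
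part~(b), take $d=d(M)\le n$. The ratio is at most
$dM/n^{ac}=o(dM/(n^2\log n))$. Either way we decide the formula in time
$M^{O(1)}=2^{O(n^a)}$. This is $2^{O(n_0^{a'})}$ for any $a'$ with
$a<a'<\alpha$, contrary to the definition of $\alpha$.
\end{proof}

\section{Approximation Through Small Formulas}\label{sec:sat}
We now reduce in the opposite direction. The formulas must have size nearly
linear in $k$. They cannot afford even a factor $\log M$, since $k$ will itself
be a power of $\log M$.

\subsection{Problem statement and result}
\begin{theorem}\label{thm:oracle}
Let $2^{12}\le k\le M^{1/3}$ and $1\le K<k$. Binary DIRECT can be approximated
within $O(M/(k\log k))$ in polynomial time using an oracle for 3-SAT, where
every query has $O(k\log^3(2k/K))$ clauses. All constants are absolute.
\end{theorem}

We keep $\rho,\Delta,J,b$ and the fixed optimal parses from
Section~\ref{sec:param}. Here $3\le\Delta\le M/2$. A grid cuts different
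occurrences of a word at different offsets. We replace it by pieces that cut
all occurrences alike, so that equality of tokens can be checked one piece at
a time.

\subsection{Consistent pieces}
Let $S=s_1\cdots s_m$, and write $S[i,j)$ for the factor in positions
$i,\ldots,j-1$.

\begin{lemma}[Synchronizing sets~{\cite[Sections 3 and 8]{kk}}]\label{lem:kk}
For $1\le\Delta\le M/2$, one can compute in polynomial time a set
$Z\subseteq\{0,\ldots,M-2\Delta\}$ of size $O(M/\Delta)$ with two properties.
Whether $i\in Z$ depends only on the word $S[i,i+2\Delta)$. For
$0\le i\le M-3\Delta+1$, the set $Z$ misses $[i,i+\Delta)$ exactly when
$S[i,i+3\Delta-1)$ has a period of at most $\Delta/3$.
\end{lemma}

We also use the periodicity lemma~\cite{fw}: a word with periods $p,p'$ and
length at least $p+p'$ has period $\gcd(p,p')$. It implies the following.
\begin{quote}
$(\ast)$ If two intervals of $S$ have smallest periods at most $\Delta/3$ and
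share at least $2\Delta/3$ positions, then these periods are equal and are a
period of the union.
\end{quote}

A \emph{piece} is an interval of $S$, and its \emph{label} is the word it
spells. Two different pieces may occupy the same interval. A piece $x$ may
have one successor $\suc(x)$, which starts where $x$ ends. A \emph{chain} is a
sequence of pieces in which each is the successor of the previous one.

\begin{lemma}\label{lem:pieces}
In polynomial time one can construct a family $\PP$ of $O(M/\Delta)$ pieces,
with successors, such that:
\begin{enumerate}[label=(\roman*)]
\item each position lies in at most four pieces, and each chain lies inside
one input;
\item for every word $w$ occurring in an input there is a possibly empty
sequence of words $u_1,\ldots,u_t$, of total length at least $|w|-4\Delta$,
such that every occurrence of $w$ in an input contains a chain with these
labels.
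\end{enumerate}
\end{lemma}
\begin{proof}
The points of $Z$ divide $[0,M)$ into \emph{gaps}. We use three kinds of
pieces.

\emph{Forward pieces.} Cut each gap from the left into pieces of length
$\Delta$, the last one possibly shorter. These pieces partition $[0,M)$, and
each is succeeded by the next.

\emph{Backward pieces.} Cut each gap from the right into pieces of length
$\Delta$, discarding an incomplete leftmost one. Each is succeeded by its right
neighbour in the gap. The rightmost is succeeded by the forward piece starting
at the end of the gap, if there is one.

\emph{Periodic pieces.} A \emph{run} is an interval of length at least
$2\Delta$ with smallest period $p\le\Delta/3$ that cannot be extended with
period $p$. Let $\lambda$ be the lexicographically least rotation of its first
$p$ characters, and put $u=\lambda^{\lceil\Delta/p\rceil}$. Then
$\Delta\le|u|<4\Delta/3$. Starting at the first occurrence of $\lambda$ in the
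run, take consecutive copies of $u$ for as long as they fit. Each is succeeded
by the next.

By $(\ast)$, distinct runs share fewer than $2\Delta/3$ positions. If three
runs had a common position, one would lie in the union of the other two and
have length below $4\Delta/3$, which is impossible. So each position lies in at
most four pieces, and there are $O(M/\Delta)$ pieces. Finally, delete all
pieces and successor links that cross an input boundary. This gives~(i) and
does not affect chains inside an input.

For~(ii), the empty sequence suffices if $|w|\le4\Delta$. Otherwise consider an
occurrence of $w$ starting at $a$, and let
\[
Q=\{j:0\le j\le|w|-2\Delta,\ a+j\in Z\}.
\]
By Lemma~\ref{lem:kk}, the set $Q$ depends only on $w$.

Suppose $Q\ne\emptyset$, and let $j_0=\min Q$. The gap ending at $a+j_0$, if
$j_0>0$, contains $[a,a+j_0)$. Take its last $\lfloor j_0/\Delta\rfloor$
backward pieces. Continue with the forward pieces from $a+j_0$ that end at or
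before $a+|w|-2\Delta$. For $j_0\le j\le|w|-2\Delta$, a forward piece starts at
$a+j$ exactly when $\Delta$ divides $j-\max\{i\in Q:i\le j\}$. So the offsets
of this chain, and hence its labels, depend only on $w$. It misses fewer than
$\Delta$ characters on the left and fewer than $3\Delta$ on the right.

Suppose $Q=\emptyset$. By Lemma~\ref{lem:kk}, every window of $w$ of length
$3\Delta-1$ has a period of at most $\Delta/3$. Applying $(\ast)$ to
consecutive windows shows that $w$ has smallest period $p\le\Delta/3$. Every
occurrence of $w$ therefore lies in a run, and the word $u$ of that run depends
only on $w$. One of the run's pieces starts within the first $|u|$ positions of
the occurrence. The occurrence thus contains a chain of
$\lfloor|w|/|u|\rfloor-1$ pieces labelled $u$. This chain misses fewer than
$2|u|<4\Delta$ characters.
\end{proof}

\subsection{Selections}
Put $F=\lceil2|\PP|/J\rceil$ for a large budget and $F=|\PP|$ for a small one.
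A label is \emph{frequent} if more than $F$ pieces carry it, and \emph{rare}
otherwise. We use the same words for the pieces. There are at most $J/2$
frequent labels, so all of them can be put into the vocabulary. For a large
budget, $|\PP|=O(k)$ and $J\ge K^2/(2k)$. For a small one, $|\PP|=O(k\log k)$
and $k/K\ge k^{1/4}$. In both cases,
\begin{equation}\label{eq:F}
\log(2F)=O(\log(2k/K)),\qquad M/\Delta=O(k\log(2k/K)).
\end{equation}

For a rare piece $x$, let $\nu(x)$ be the first rare piece among
$\suc(x),\suc^2(x),\ldots$, if one exists. The \emph{link} of $x$ is the
sequence of labels from $\suc(x)$ to $\nu(x)$, inclusive.

A \emph{selection} marks some pieces as \emph{active}. It gives each active
rare piece a \emph{colour} of $\lceil\log(2F)\rceil$ bits and states whether
that piece \emph{continues}. An active rare piece is \emph{initial} if it is
not $\nu(x)$ for any continuing $x$. The following conditions must hold.
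\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item Active pieces are pairwise disjoint.
\item If $x$ continues, then $\nu(x)$ exists and all pieces from $\suc(x)$ to
$\nu(x)$ are active.
\item Active rare pieces $x,x'$ with equal label and colour agree on whether
they continue. If they do continue, their links are equal, and $\nu(x)$ and
$\nu(x')$ have the same colour.
\item The initial pieces have at most $K-J$ distinct pairs of label and
colour.
\end{enumerate}
Divide $[0,M)$ into \emph{segments} of length $\Delta$, the last possibly
shorter. The \emph{damage} of a selection is the number of segments containing
a position that lies in no active piece.

\begin{lemma}\label{lem:complete}
Some selection has damage at most $9\OPT$.
\end{lemma}
\begin{proof}
For each retained type $w$, fix a sequence $u_1,\ldots,u_t$ from
Lemma~\ref{lem:pieces}. In every token of type $w$, activate a chain with these
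labels. Give its $i$th piece the \emph{role} $(w,i)$. Tokens are disjoint, so
(S1) holds and each active piece has one role.

A rare label is carried by at most $F$ pieces, so it has at most $F$ roles.
Give these roles different colours. Let a rare piece continue exactly when its
activated chain has a later rare piece. Then (S2) holds. Label and colour
determine the role, and the role determines everything compared in (S3). Each
retained type has at most one initial role, which gives (S4).

An interval of length $\ell$ meets at most $\ell/\Delta+2$ segments. The
uncovered part of a retained token consists of at most two intervals of total
length at most $4\Delta$, so it meets at most eight segments. A character token
meets one. By~\eqref{eq:param} and~\eqref{eq:release}, the released tokens meet
at most $K$ segments plus two per token. The damage is at most
$8\OPT+K\le9\OPT$.
\end{proof}

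\begin{lemma}\label{lem:sound}
A selection of damage $\theta$ yields, in polynomial time, a vocabulary of at
most $K$ words with cost at most $\theta\Delta/b+2|\PP|+m$.
\end{lemma}
\begin{proof}
By (S1) and (S2), if $x$ continues then $\nu(x)$ is the next active rare piece
in $S$, and active frequent pieces fill the space between them. The active rare
pieces therefore split into consecutive sequences
$x,\nu(x),\nu^2(x),\ldots$, each running from an initial piece to a piece that
does not continue. These sequences span disjoint intervals, each inside one
input. By (S3) and induction along a sequence, the label and colour of its
initial piece determine the word it spans. By (S4) there are at most $K-J$ such
words.

Take these words, all frequent labels, and $B_b$. Their number is at most
$(K-J)+J/2+J/2=K$. Use one token for each spanned interval and one for each
remaining active piece, all of which are frequent. This takes at most $|\PP|$
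tokens. What is left consists of at most $|\PP|+m$ intervals inside inputs, of
total length at most $\theta\Delta$. Parse them with $B_b$.
\end{proof}

\subsection{Encoding selections by formulas}
\begin{lemma}\label{lem:circuit}
For any integer $\theta$ with $0\le\theta\le\lceil M/\Delta\rceil$, one can
construct in polynomial time a Boolean circuit with $O(k\log^3(2k/K))$ gates
that accepts exactly the selections of damage at most $\theta$.
\end{lemma}
\begin{proof}
The inputs are the activity bits, continuation bits and colours. The last two
are masked to zero for inactive pieces. We use the standard fact that a
balanced tree of adders counts the ones among $t$ bits with $O(t)$ gates.

If two pieces overlap, one contains the first position of the other. So there
are at most $3|\PP|$ overlapping pairs, and (S1) needs $O(|\PP|)$ gates.

For (S2), give each piece $y$ a gate $o(y)$. If $y$ is rare, this gate is its
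activity bit. If $y$ is frequent, it is the conjunction of its activity bit
with $o(\suc(y))$, and it is false if $y$ has no successor. Require that each
continuing $x$ has a successor with $o(\suc(x))$ true. This uses $O(|\PP|)$
gates. So does computing which pieces are initial, because each $x$ has at most
one $\nu(x)$.

For (S3) and (S4), consider a rare label carried by $f\le F$ pieces. These
pieces have at most $f$ distinct links, which we number in advance. Each piece
$x$ supplies a record of $O(\log(2F))$ bits. It holds the activity bit, colour,
initial bit and continuation bit of $x$. If $x$ continues, it also holds the
number of its link and the colour of $\nu(x)$; otherwise these fields are zero.

Sort the records with a network of $O(f\log(2f))$ comparators~\cite{aks}.
Active records come first, in order of colour, with initial records first
within each colour. Condition (S3) can now be checked on adjacent records. Flag
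each active record that is initial and is the first of its colour. Condition
(S4) says that at most $K-J$ records are flagged over all labels. The total
number of gates is $O(|\PP|\log^2(2F))$.

For the damage, cut $[0,M)$ at all ends of pieces and segments. This gives
$O(M/\Delta)$ parts, each inside one segment and inside at most four pieces. A
segment counts towards the damage exactly when one of its parts lies in no
active piece. Counting these segments takes $O(M/\Delta)$ gates. The size bound
now follows from~\eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Convert each circuit to a 3-CNF formula with a variable and $O(1)$ clauses per
gate. Use the oracle to find the least feasible $\theta$, and then find a
selection by fixing variables one at a time. By Lemmas~\ref{lem:complete}
and~\ref{lem:sound}, the resulting cost is at most
\[
9\OPT\cdot\Delta/b+2|\PP|+m .
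\]
Since $k\le M^{1/3}$, we have $\rho\ge k\log k$, so $|\PP|=O(\rho)$. Also
$\Delta/b\le4\rho+1$ and $m\le\OPT$. The cost is $O(\rho)\OPT$.
\end{proof}

\section{The Approximation Threshold}\label{sec:threshold}
We combine the two reductions, first for a general running time of 3-SAT and
then for its power index.

\subsection{Transfer in both directions}
A \emph{scale} is an integer function $k=k(M)$, computable in time $M^{O(1)}$,
that for large $M$ is nondecreasing and satisfies $\log M\le k\le M^{1/3}$. A
problem on formulas is \emph{easy at size} $f$ if some algorithm, given $M$ and
a formula with at most $f(M)$ clauses, solves it in time $M^{O(1)}$.

\begin{theorem}\label{thm:transfer}
Let $k$ be a scale and put $g=k/\log M$.
\begin{enumerate}[label=(\alph*)]
\item If 3-SAT is easy at size $k$, then binary DIRECT has a polynomial-time
approximation with ratio
\[
O\!\left(\frac{M\log^3(2g)}{k\log k}\right).
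\]
\item Suppose binary DIRECT has a polynomial-time $O(M/(k\log k))$
approximation on distinct equal-length strings. Then for each $\eta>0$,
Gap$_\eta$-3SAT is easy at size $\Omega(k)$. Moreover, 3-SAT is easy at size
$k/\log^{O(1)}k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Put $k_1=\lfloor\beta k/\log^3(2g)\rfloor$ for a small absolute constant
$\beta>0$. Then $k_1=\Omega(\sqrt k)$, so it suffices to achieve ratio
$O(M/(k_1\log k_1))$. We run our algorithms with parameter $k_1$.

If $K\ge k_1$, the algorithm of Theorem~\ref{thm:alg} takes polynomial time.
The same holds if $K\le K_0:=\log M/\log(2g)$. Indeed, $x\log(ek/x)$ increases
on $(0,k]$, and
\[
K_0\log(ek/K_0)=\frac{\log M}{\log(2g)}\,\log\bigl(eg\log(2g)\bigr)=O(\log M).
\]
In the remaining case, $1<k_1/K\le g\log(2g)$. The queries of
Theorem~\ref{thm:oracle} then have $O(k_1\log^3(2g))$ clauses. This is at most
$k$ if $\beta$ is small enough, so each query is answered in polynomial time.

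(b) Let the ratio be at most $AM/(k\log k)$ with $A\ge1$, and take $C\ge1$ from
Theorem~\ref{thm:gap}. Suppose we are given a large $M_0$ and a formula with
$2\le n\le k(M_0)/(2AC)$ clauses. Apply Theorem~\ref{thm:gap} with $d=n$ and
$L=\lceil M_0/N\rceil$. Its condition holds because $N=O(M_0^{1/3})$, and
$M_0\le M\le2M_0$. Since $k(M)\ge k(M_0)\ge2ACn$, the ratio is below
$M/(Cn\log n)$. This solves the gap problem in time $M_0^{O(1)}$. The claim for
3-SAT follows from Lemma~\ref{lem:pcp}.
\end{proof}

\subsection{The optimal exponent}
\begin{theorem}[Main theorem]\label{thm:threshold}
Binary DIRECT has a polynomial-time $M/\log^cM$ approximation for every
$c<1/\alpha$. It has none for any $c>1/\alpha$, even on distinct equal-length
strings. In particular, SH holds if and only if there is no polynomial-time
$M/\log^{1+\varepsilon}M$ approximation for any $\varepsilon>0$.
\end{theorem}
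\begin{proof}
The lower bound is Theorem~\ref{thm:hard}(a). For $c\le1$, the upper bound
follows from Theorem~\ref{thm:alg}. For $1<c<1/\alpha$, choose a rational $c'$
with $c<c'<1/\alpha$. Then 3-SAT is decidable in time $2^{O(n^{1/c'})}$, so it
is easy at a scale $k=\Theta(\log^{c'}M)$. Theorem~\ref{thm:transfer}(a) gives
ratio $O(M\log^2k/k)=o(M/\log^cM)$.
\end{proof}

Our algorithms use the binary alphabet only through $B_b$. Setting $b=1$ costs
a factor $O(\log k)$ in their ratios, so the exponent $1/\alpha$ is also the
threshold over unrestricted alphabets.

\subsection{Complexity consequences}
A weaker assumption on 3-SAT corresponds to a weaker lower bound, again in both
directions.

\begin{corollary}
Binary DIRECT has a polynomial-time $M/2^{(\log M)^\varepsilon}$ approximation
for some $\varepsilon>0$ if and only if 3-SAT is decidable in time
$2^{\log^{O(1)}n}$.
\end{corollary}
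\begin{proof}
The second condition says that 3-SAT is easy at a scale
$k=2^{\Theta((\log M)^\varepsilon)}$ for some $\varepsilon\in(0,1)$. Apply both
parts of Theorem~\ref{thm:transfer}. Decreasing $\varepsilon$ absorbs the
factors $\log^{O(1)}k$.
\end{proof}

Finally, the algorithms of~\cite{openai,anthropic}, as stated
in~\cite[Section~1]{mit}, decide 3-SAT with $v$ variables in time
\begin{equation}\label{eq:neweth}
2^{O(v\log\log v/\sqrt{\log v})}.
\end{equation}

\begin{corollary}\label{cor:best}
Using~\eqref{eq:neweth}, binary DIRECT has a polynomial-time approximation with
ratio
\[
O\!\left(\frac{M(\log\log\log M)^4}{\log M\,(\log\log M)^{3/2}}\right).
\]
Conversely, a polynomial-time ratio
$M/(\log M(\log\log M)^{3/2+\varepsilon})$ with $\varepsilon>0$ would solve
Gap$_\eta$-3SAT, for every fixed $\eta>0$, in time
$2^{O(n/\log^{1/2+\varepsilon}n)}$, which is faster than~\eqref{eq:neweth} with
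$v=n$.
\end{corollary}
\begin{proof}
A formula with $n$ clauses has at most $3n$ variables. By~\eqref{eq:neweth},
3-SAT is easy at a scale with $g=\Theta(\sqrt{\log\log M}/\log\log\log M)$, and
Theorem~\ref{thm:transfer}(a) applies. For the converse, use
Theorem~\ref{thm:transfer}(b) with $g=\Theta((\log\log M)^{1/2+\varepsilon})$.
\end{proof}

\section{Conclusions and Open Problems}
\subsection{Conclusions}
The power of $\log M$ that a polynomial-time direct tokeniser can save over the
trivial ratio is the reciprocal of the power index of 3-SAT. Under SH, the
optimal ratio is $M/(\log M)^{1+o(1)}$ in general and $M/(\log M)^{2+o(1)}$ for
distinct equal-length strings with $K=m-1$. The general lower bound is
equivalent to SH, so that assumption cannot be weakened.

\subsection{Open problems}
We do not determine the ratio up to a constant factor. Two losses separate the
halves of Theorem~\ref{thm:transfer}. One is the factor $\log^3(2g)$, which
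queries of size $O(k)$ would remove. The other is the polylogarithmic overhead
of known PCPs, which separates 3-SAT from its gap version. For $K=m-1$ we have
no converse to Theorem~\ref{thm:hard}(b): it is open whether the failure of SH
would give ratio $M/\log^{2+\varepsilon}M$. We also leave open the question
of~\cite{ion} whether the exact problem is fixed-parameter tractable in $K$.

\end{document}
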